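# Symbolic QBF Reasoning with Reordering: Lower Bounds with One Universal Variable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mengel and Slivovsky proved an exponential lower bound for QBF refutations whose lines are OBDDs, provided that all lines share one variable order. Their proof passes through decision lists, and they asked for techniques that survive changes of the order. We prove an exponential lower bound for decision lists of OBDDs in which every term has its own order. This yields explicit formulas of size $O(n^2\log^2 n)$ with a *single* universal variable that require refutations of size $2^{\Omega(n^{1/3})}$, even with unrestricted reordering and an NP-oracle. The bound extends to SDDs with changing vtrees, although the formulas have linear-size refutations by universal expansion.

With linearly many universal variables, we keep the original bound $2^{\Omega(n)}$ for formulas of size $O(n)$ while allowing the lines to be read-$k$ branching programs or negated DNNFs.

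## 1 Introduction

Symbolic solvers for Quantified Boolean Formulas (QBF), such as QBDD [18], store constraints as ordered binary decision diagrams (OBDDs). Mengel and Slivovsky [17] modeled these solvers by a proof system and showed that it has short refutations of formulas that are hard for the standard clausal systems. Their main theorem is a lower bound: there are false formulas of size $O(n)$ all of whose OBDD-refutations have size $2^{\Omega(n)}$, even if arbitrary entailments are allowed as inferences.

That theorem assumes one variable order for the whole refutation. OBDD libraries reorder variables dynamically, and reordering is known to strengthen propositional OBDD proofs [8]. The formulas of [17] have one universal variable, so a refutation yields a decision list for one Boolean function. With a common order, this list consists of rectangles with a common partition, and a theorem of Impagliazzo and Williams [14] applies. The authors of [17] left open how to bound such lists when the order changes. Mengel [16] then showed that a single change of the partition can save an exponential factor, and that so can each further change. His hierarchy concerns a bounded number of changes. We know of no earlier superpolynomial bound for decision lists of OBDDs whose terms all choose their own order.

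Our main result is such a bound. We give an explicit function $f_n$ for which decision lists of OBDDs of size $w$, in arbitrary orders, have length $2^{\Omega(n/\log^2 w)}$ (Theorem 1). We obtain formulas of size $O(n^2\log^2 n)$ with one universal variable whose OBDD-refutations with reordering have size $2^{\Omega(n^{1/3})}$ (Theorem 2). The same holds for sentential decision diagrams (SDDs), which were suggested as lines in [17] and studied for propositional proofs by Berkholz and Micun [1]. Since there is only one universal variable, expansion refutes these formulas in linear size. So reordering and an NP-oracle together do not suffice to simulate expansion.

The proof does not try to follow the changing orders. We choose one random partition of the variables, unrelated to all of them. On most segments of each order this partition is slightly unbalanced. As a result, every term is covered by somewhat fewer rectangles than its communication matrix has rows. This imbalance idea is due to Raz [21], and it has been applied to sums of algebraic branching programs in different orders [20, 10]. Those arguments bound ranks, which does not work for decision lists. We show that the small saving in the number of rectangles is nevertheless enough for the argument of [14], if the function is a bipartite Ramsey graph. We build such a function following Pudlák and Rödl [19].

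We then show that with many universal variables, much stronger lines can be handled. For each fixed $k$, there are formulas of size $O(n)$ that require size $2^{\Omega(n)}$ when the negation of every line is a DNNF or a nondeterministic read-$k$ branching program (Theorem 3).

We do not obtain both improvements at once. In terms of the formula size $N$, our bound for one universal variable is $2^{N^{1/6-o(1)}}$ rather than $2^{\Omega(N)}$.

## 2 Preliminaries

### 2.1 Quantified Boolean Formulas

We write $[X]$ for the set of assignments to the variables $X$, and $g[\rho]$ for the result of substituting a partial assignment $\rho$ into $g$. Logarithms are binary. The size of a formula in prenex conjunctive normal form (PCNF) is its number of literal occurrences.

Let $C$ be a circuit with binary gates that computes $F:[X]\to[U]$. Add $O(|U|)$ gates that test whether $u\neq F(x)$ for $u\in[U]$. Let $\varphi$ be the Tseitin encoding of this circuit, with gate variables $Y$, together with a unit clause asserting that the test succeeds. We set
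$$\Phi_C=\exists X\,\forall U\,\exists Y.\ \varphi .$$
Then $\varphi[x\cup u]$ is unsatisfiable exactly if $u=F(x)$. Hence $\Phi_C$ is false. Its size is $O(|C|+|U|)$.

### 2.2 OBDDs and Structured Representations

We treat OBDDs and SDDs together, using a form of the complete structured DNNFs of [9].

A *vtree* is a rooted tree whose inner nodes have two children and whose leaves are labeled by distinct variables. An *automaton of width $w$* on a vtree consists of:

- at most $w$ states for every node;
- for every leaf, a set of allowed pairs of a state and a bit;
- for every inner node, a set of allowed triples of states for the node and its children;
- a set of accepting states for the root.

An assignment is accepted if states can be chosen for all nodes such that all pairs and triples are allowed and the root state is accepting. A function has *width at most $w$* on a vtree if such an automaton accepts exactly its models. The vtree may contain variables on which the function does not depend. Fixing a variable only changes the allowed pairs at its leaf, so it does not increase the width.

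A *DNNF* is a circuit of binary $\land$- and $\lor$-gates over literals in which the two inputs of each $\land$-gate share no variable. It is *structured* by a vtree if, for each $\land$-gate, the variables of its two inputs lie below the two respective children of some vtree node.

**Observation 1.** *If $g$ or $\neg g$ has an OBDD of size $S$, or $g$ has a structured DNNF of size $S$, then $g$ has width at most $S+1$ on some vtree.*

*Proof.* For an OBDD, take the vtree whose inner nodes correspond to the prefixes of the order. A leaf state records the bit. The state of a prefix is the OBDD node reached after reading it. The appropriate sink is accepting.

For a structured DNNF, the states of a vtree node $t$ are the constant $1$ and the circuit nodes whose variables all lie below $t$. At a leaf, a state is allowed with the bits that make it true. At an inner node $t$, each state unfolds through $\lor$-gates into a disjunction of states of one child and conjunctions of states of both children. Allow the corresponding triples, using the state $1$ for an unused child. By induction, a state can be attained at $t$ exactly if it evaluates to true. The output gate is accepting. ∎

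SDDs are structured DNNFs and can be negated in polynomial time [11].

### 2.3 Rectangles and Decision Lists

A *rectangle* with partition $(Z_1,Z_2)$ is a set $A\times B$ with $A\subseteq[Z_1]$ and $B\subseteq[Z_2]$, which we identify with its indicator function. We call the elements of $[Z_1]$ *rows* and those of $[Z_2]$ *columns*. A rectangle is *monochromatic* for $g$ if $g$ is constant on it.

A *decision list* of length $s$ is a sequence $(g_1,c_1),\dots,(g_s,c_s)$ of Boolean functions $g_i$, its *terms*, and bits $c_i$, such that every assignment satisfies some term. It outputs the bit of the first satisfied term.

## 3 Symbolic QBF Proof Systems with Reordering

A *refutation* of a PCNF formula with matrix $\varphi$ is a sequence of Boolean functions $L_1,\dots,L_s$ with $L_s=0$, in which every line $L_i$ is obtained by one of two rules:

1. **entailment:** $\varphi\land L_1\land\dots\land L_{i-1}\models L_i$.
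2. **universal reduction:** $L_i=L_j[u/c]$, where $j<i$, $c\in\{0,1\}$, and $u$ is a universal variable such that $L_j$ depends on no variable right of $u$ in the prefix.

Entailment subsumes the clause axioms, conjunction, projection and reordering.

In an *OBDD-refutation with reordering*, every line is an OBDD in an order of its own. Its size is the sum of the sizes of these OBDDs. Requiring a common order gives the strongest system of [17].

In a *structured refutation*, the negation of every line is given by an automaton on a vtree of its own. Its size is the sum of the widths. By Observation 1, an OBDD-refutation with reordering of size $S$ gives a structured refutation of size at most $2S$. A refutation by SDDs with arbitrary vtrees gives one of polynomially related size.

We use the following form of the standard strategy extraction argument (cf. [3, 4]).

**Lemma 1.** *Let $C$ compute $F$, and let $M_1,\dots,M_r$ be those lines of a refutation of $\Phi_C$ that do not depend on $Y$, in their order of appearance. For $x\in[X]$, let $i$ be minimal such that $M_i[x]$ is not the constant $1$. Then $F(x)$ is the only $u\in[U]$ with $M_i(x,u)=0$.*

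*Proof.* The index $i$ exists because the last line is $0$. Let $u\ne F(x)$ and choose $y$ such that $\tau=x\cup u\cup y$ satisfies $\varphi$. We show by induction that $\tau$ satisfies all lines up to and including $M_i$.

This is clear for entailed lines. The premise of a universal reduction in this range does not depend on $Y$ and strictly precedes $M_i$. So it is some $M_j$ with $j<i$. Then $M_j[x]$ is the constant $1$, and the conclusion of the reduction holds under $\tau$.

Thus $M_i(x,u)=1$ for all $u\neq F(x)$. Since $M_i[x]$ is not the constant $1$, the claim follows. ∎

## 4 Relation to Other Proof Systems

The system $\forall$Exp+Res [15] expands the universal variables and applies resolution to the result. It is $p$-simulated by IR-calc [5].

**Proposition 1.** *If $C$ has one output, then $\Phi_C$ has a $\forall$Exp+Res refutation of size $O(|C|)$.*

*Proof.* The expansion consists of $\varphi[u/0]$ and $\varphi[u/1]$, with copies $y^0$ and $y^1$ of each gate variable $y$. Go through the gates of $C$ in topological order and derive the two clauses expressing $y^0\leftrightarrow y^1$, or subclauses of them. They follow from the Tseitin clauses of the gate and the equivalences for its inputs. Only constantly many variables are involved, so constantly many resolution steps suffice. Finally, the test $u\neq F(x)$ forces the two copies of the output of $C$ to differ. This gives the empty clause in constantly many further steps. ∎

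## 5 A Lower Bound with One Universal Variable

We first turn a refutation into a decision list whose terms have small width. We then replace the many vtrees of this list by one partition. The resulting list of rectangles is very long, but still short enough to force a monochromatic rectangle with many rows and many columns. Finally, we construct a function without such rectangles.

### 5.1 From Refutations to Decision Lists

**Lemma 2.** *Let $C$ have one output and compute $F$. If $\Phi_C$ has a structured refutation with $s$ lines, whose negations have width at most $w$, then $F$ has a decision list of length at most $2s$ whose terms have width at most $w$.*

*Proof.* With the notation of Lemma 1, take the list
$$(\neg M_1[u/0],0),\ (\neg M_1[u/1],1),\ \dots,\ (\neg M_r[u/0],0),\ (\neg M_r[u/1],1).$$
The first term satisfied by $x$ comes from the first $M_i$ with $M_i[x]\neq 1$. Its bit $c$ satisfies $M_i(x,c)=0$, so $c=F(x)$. ∎

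### 5.2 From Changing Orders to a Single Partition

We begin by cutting a vtree into many blocks. For an OBDD, these are segments of the order.

**Lemma 3.** *Let $\ell\ge2$, and let $T$ be a vtree whose variables include a set $Z$ of size $n\ge2\ell$. There is a partition $B_0,B_1,\dots,B_k$ of $Z$ with $k\ge n/(4\ell)$ and $|B_j|\ge\ell$ for all $j\geq1$ that has the following property. For every $g$ of width at most $w$ on $T$ and every assignment $\rho$ to the variables outside $Z$, the function $g[\rho]$ is a disjunction of at most $w^k$ functions of the form*
$$h_0(B_0)\land h_1(B_1)\land\dots\land h_k(B_k).$$

*Proof.* As long as at least $\ell$ variables of $Z$ are unused, mark a lowest node $v_j$ with at least $\ell$ unused variables of $Z$ below it. Let $B_j$ consist of these variables, which now count as used. By the choice of $v_j$, we have $|B_j|<2\ell$. Let $B_0$ be the possibly empty set of variables left at the end. Then $n<2\ell k+\ell$, so $k\ge n/(4\ell)$.

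Put a node into class $j$ if its lowest marked ancestor, possibly itself, is $v_j$. Put it into class $0$ if it has no marked ancestor. No node is marked after one of its ancestors, so the variables of $Z$ in class $j$ are exactly $B_j$.

Fix the states of $v_1,\dots,v_k$, which can be done in at most $w^k$ ways. A child of a node in class $j$ is in class $j$ or is marked. So the conditions at the nodes of class $j$ involve only fixed states, states of class $j$, and variables that are in $B_j$ or fixed by $\rho$. Let $h_j$ express that these conditions can be met. An assignment is accepted with the fixed states exactly if it satisfies all $h_j$. ∎

**Lemma 4.** *Let $\lambda\ge1$ be an integer, and let $T$ be a vtree whose variables include a set $Z$ of size $n\ge2^{17}\lambda^2$. Put*
$$\kappa=\frac{n}{2^{18}\lambda^2}.$$
*A uniformly random partition $(Z_1,Z_2)$ of $Z$ has the following property with probability at least $1-2^{-\kappa}$. For every $g$ of width at most $2^\lambda$ on $T$ and every assignment $\rho$ to the variables outside $Z$, the function $g[\rho]$ is a disjunction of at most $2^{n/2-3\kappa\lambda}$ rectangles with partition $(Z_1,Z_2)$.*

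*Proof.* Apply Lemma 3 with $\ell=2^{16}\lambda^2$, so that $k\ge\kappa$. Let
$$d_j=\bigl|\,|B_j\cap Z_1|-|B_j\cap Z_2|\,\bigr| .$$

For $j\ge1$, the difference inside the absolute value is a sum of at least $\ell$ independent random signs. It takes each value with probability at most $1/\sqrt\ell$. Since its parity is fixed, at most $16\lambda$ of its values have absolute value below $16\lambda$. Hence
$$\Pr[d_j<16\lambda]\le \frac{16\lambda}{\sqrt\ell}=\frac1{16}.$$
The blocks are disjoint, so these events are independent. At least $k/2$ of them occur with probability at most $2^k16^{-k/2}=2^{-k}\le2^{-\kappa}$. Assume that fewer occur. Then $\sum_j d_j\ge8k\lambda$.

Consider one conjunction $h_0\land\dots\land h_k$ from Lemma 3. In every block $B_j$, choose the smaller of $B_j\cap Z_1$ and $B_j\cap Z_2$, and fix an assignment to it. Each $h_j$ then depends on only one side of the partition. So the models of the conjunction that agree with the fixed values form a rectangle. The number of fixed variables is
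$$\sum_{j=0}^k\frac{|B_j|-d_j}{2}\le \frac n2-4k\lambda .$$
There are at most $2^{k\lambda}$ conjunctions, so we get at most $2^{n/2-3k\lambda}\le 2^{n/2-3\kappa\lambda}$ rectangles in total. ∎

The event in Lemma 4 does not depend on $\rho$. We may therefore choose $\rho$ after the partition.

### 5.3 From Rectangle Decision Lists to Monochromatic Rectangles

The next lemma is the argument of Impagliazzo and Williams [14], stated for side lengths instead of areas.

**Lemma 5.** *Suppose that $g$ has a decision list of length $L$ whose terms are rectangles with partition $(Z_1,Z_2)$. If $g$ has no monochromatic rectangle with $K$ rows and $K$ columns, then*
$$LK\ge\min\bigl(2^{|Z_1|},2^{|Z_2|}\bigr).$$

*Proof.* We go through the list and maintain sets $P$ of rows and $Q$ of columns such that $P\times Q$ is disjoint from all terms seen so far. Initially they contain all rows and all columns.

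Let $A\times B$ be the next term. It is the first satisfied term on all of $(A\cap P)\times(B\cap Q)$, so this rectangle is monochromatic. Hence one of its sides has fewer than $K$ elements. Delete that side from $P$ or $Q$, respectively, which restores the invariant.

Every assignment satisfies some term, so $P\times Q$ is empty at the end. Thus we have deleted all rows or all columns, using at most $LK$ deletions. ∎

### 5.4 A Function without Large Monochromatic Squares

The saving in Lemma 4 is far smaller than the square root of the number of rows. The inner product function is therefore not hard enough for us. Following Pudlák and Rödl [19], we restrict it to a set that meets all subspaces of half dimension in few points. We obtain this set from a random polynomial, an idea also used by Guruswami [13].

Let $n\ge5$ and $K=9n$. Identify the field $\mathbb F=\mathbb F_{2^{4n}}$ with $\mathbb F_2^{4n}$ through a polynomial basis. Embed $\{0,1\}^n$ into it by padding with zeros. For $a=(a_0,\dots,a_{K-1})\in\mathbb F^K$, let
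$$\psi_a(v)=\sum_{i<K}a_iv^i .$$
Call $a$ *good* if no affine subspace of $\mathbb F_2^{4n}$ of dimension $2n$ contains $\psi_a(v)$ for $K$ distinct $v\in\{0,1\}^n$.

**Lemma 6.** *There is a good $a$.*

*Proof.* For a uniformly random $a$, the values of $\psi_a$ at $K$ distinct points are independent and uniform. They all lie in a given affine subspace of dimension $2n$ with probability $2^{-2nK}$. There are at most $2^{4n(2n+1)}$ such subspaces and at most $2^{nK}$ sets of $K$ points. So $a$ fails to be good with probability at most
$$2^{4n(2n+1)+nK-2nK}=2^{4n-n^2}<1 .$$
∎

Our hard function has $n$ variables $Z$, with assignment $z$, another $n$ variables with assignment $p$, and $36n^2$ variables encoding $a$. It is
$$f_n(z,p,a)=\bigl\langle\,\psi_a(z\land p),\ \psi_a(z\land\neg p)\,\bigr\rangle ,$$
where $\land$ and $\neg$ act bitwise and $\langle\cdot,\cdot\rangle$ is the inner product of $\mathbb F_2^{4n}$.

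Horner's rule evaluates $f_n$ with $O(n)$ operations in $\mathbb F$. Each of them has a circuit of size $O(n\log^2n)$ [12], and an irreducible polynomial defining $\mathbb F$ can be found in deterministic polynomial time [22]. So $f_n$ has a circuit $C_n$ of size $O(n^2\log^2n)$ that is constructible in polynomial time.

**Lemma 7.** *Let $a$ be good, let $(Z_1,Z_2)$ be any partition of $Z$, and let $p$ be the characteristic vector of $Z_1$. Then $z\mapsto f_n(z,p,a)$ has no monochromatic rectangle with partition $(Z_1,Z_2)$ that has $K$ rows and $K$ columns.*

*Proof.* The vector $z\land p$ is an injective function of the row, and $z\land\neg p$ is an injective function of the column. So such a rectangle would give sets $A,B\subseteq\{0,1\}^n$ of size $K$ such that $\langle\psi_a(v),\psi_a(v')\rangle$ is constant on $A\times B$.

Let $W_A$ be the span of the differences of elements of $\psi_a(A)$, and define $W_B$ likewise. The inner product of two such differences is a sum of four equal bits, so $W_A$ and $W_B$ are orthogonal. One of them therefore has dimension at most $2n$. Then $\psi_a(A)$ or $\psi_a(B)$ lies in an affine subspace of dimension $2n$, contradicting the choice of $a$. ∎

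### 5.5 Combining the Pieces

**Theorem 1.** *Let $\lambda$ be an integer with $1\le\lambda\le2^{-20}\sqrt n$, and let $\kappa=n/(2^{18}\lambda^2)$. Consider a decision list in which every term has width at most $2^\lambda$ on a vtree of its own. If it computes $f_n$, or just the restriction of $f_n$ to some good $a$, then its length exceeds $2^{\kappa-1}$.*

*Proof.* Suppose that the length is $s\le2^{\kappa-1}$. Adding leaves if necessary, we may assume that every vtree contains $Z$.

Choose a uniformly random partition $(Z_1,Z_2)$ of $Z$. The conclusion of Lemma 4 fails for some vtree of the list with probability at most $s2^{-\kappa}\le1/2$. By Chebyshev's inequality, $\min(|Z_1|,|Z_2|)<n/2-\sqrt n$ with probability at most $1/4$. Fix a partition for which neither happens.

Fix a good $a$ for which the list is correct, set $p$ to the characteristic vector of $Z_1$, and set any other variables outside $Z$ to $0$. Replace each restricted term by the rectangles from Lemma 4, all with the bit of that term. This gives a decision list of rectangles with partition $(Z_1,Z_2)$ for $z\mapsto f_n(z,p,a)$.

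We have $s\le 2^{\kappa\lambda}$ and $\kappa\lambda=n/(2^{18}\lambda)\ge4\sqrt n$. So the new list has length
$$L\le s\,2^{n/2-3\kappa\lambda}\le2^{n/2-2\kappa\lambda}\le2^{n/2-8\sqrt n}.$$
Lemmas 5 and 7 give $9nL\ge2^{n/2-\sqrt n}$. Hence $9n\ge2^{7\sqrt n}$, which is false. ∎

For OBDDs of polynomial size, this is a length bound of $2^{\Omega(n/\log^2n)}$. Once $a$ is fixed, the function has $2n$ variables, so the exponent is optimal up to the factor $\log^2 n$.

**Theorem 2.** *There is a polynomial-time constructible sequence $(\Phi_n)$ of false PCNF formulas with one universal variable and $|\Phi_n|=O(n^2\log^2n)$ such that every structured refutation of $\Phi_n$ has size $2^{\Omega(n^{1/3})}$. In particular, this holds for OBDD-refutations with reordering and for refutations by SDDs with arbitrary vtrees. If all lines are OBDDs or SDDs of size polynomial in $n$, then there are $2^{\Omega(n/\log^2n)}$ lines.*

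*Proof.* Let $\Phi_n=\Phi_{C_n}$. Take a structured refutation of size $S\ge2$ and put $\lambda=\lceil\log S\rceil$. If $\lambda>2^{-20}\sqrt n$, we are done.

Otherwise, Lemma 2 gives a decision list for $f_n$ of length at most $2^{\lambda+1}$ whose terms have width at most $2^\lambda$. By Theorem 1,
$$\lambda+2>\frac{n}{2^{18}\lambda^2},$$
so $\lambda=\Omega(n^{1/3})$. The last claim follows from Lemma 2 and Theorem 1 with $\lambda=O(\log n)$. ∎

**Corollary 1.** *OBDD-refutations with reordering and entailment do not $p$-simulate $\forall$Exp+Res. They are incomparable with IR-calc.*

*Proof.* Combine Theorem 2 with Proposition 1. That IR-calc does not $p$-simulate OBDD-refutations was shown in [17]. ∎

## 6 A Lower Bound for Stronger Lines

We now allow many universal variables. This lets us count the inputs for which a line singles out the winning response, in the spirit of the size-cost-capacity technique [3]. The resulting formulas have only winning strategies of exponential range. They are thus hard for expansion as well [2] and cannot replace those of Section 5.

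A *nondeterministic branching program* is a directed acyclic graph with a source and a sink whose edges may be labeled by literals. It accepts an assignment that satisfies all literals on some source-sink path. It is *read-$k$* if no variable occurs more than $k$ times on any path. Its size is its number of nodes and edges. A deterministic read-$k$ program for a line gives such a program for its negation.

Fix $k\geq 1$ and let $n$ be large. Put
$$r=4k^2,\qquad\delta=r^{-k},\qquad m=\lfloor\delta n/2\rfloor .$$
Let $|X|=n$ and $|U|=m$. Constants in this section may depend on $k$.

### 6.1 From Lines to Separated Products

A *separated product* is a function $g\land h$ on $X\cup U$ such that $g$ does not depend on some set $X'\subseteq X$ with $|X'|\ge\delta n$, and $h$ does not depend on some set $U'\subseteq U$ with $|U'|\ge m/2$.

**Lemma 8.** *A function on $X\cup U$ with a DNNF or a nondeterministic read-$k$ program of size $S$ is a disjunction of $(Sn)^{O(1)}$ separated products.*

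*Proof.* By [7], a function on $N$ variables with a DNNF of size $S$ is a disjunction of $(SN)^{O(1)}$ rectangles $g(V_1)\land h(V_2)$, each with its own partition satisfying $|V_1|,|V_2|\ge N/3$. Name the sides so that $U'=V_1\cap U$ has size at least $m/2$. Since $m\le n/8$, the set $X'=V_2\cap X$ has size at least $(n+m)/3-m\ge n/4\ge\delta n$.

For programs, we adapt the decomposition of Borodin, Razborov and Smolensky [6]. Let $V(v,v')$ be the set of variables occurring on some path from $v$ to $v'$, and let $\theta=\lfloor m/(2k)\rfloor$.

Cut a source-sink path at nodes $v_0,\dots,v_q$ as follows. The node $v_0$ is the source. The node $v_i$ is the first node after $v_{i-1}$ that is the sink or satisfies $|V(v_{i-1},v_i)\cap U|\ge\theta$. Every variable lies in at most $k$ of the sets $V(v_{i-1},v_i)$, since otherwise some concatenation of paths would read it more than $k$ times. Hence $q\le km/\theta+1\le r$.

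Let $e_i=(v_i',v_i)$ be the edge by which the path enters $v_i$. Let $g_i$ express that the label of $e_i$, if any, is satisfied and that some path from $v_{i-1}$ to $v_i'$ is satisfied. Then $g_i$ depends only on variables of $V(v_{i-1},v_i)$, and on at most $\theta$ variables of $U$. The program computes the disjunction of the functions $g_1\land\dots\land g_q$ over the at most $(S+1)^r$ sequences $e_1,\dots,e_q$ that arise.

Fix one such sequence. By the pigeonhole principle, there are a set $I$ of at most $k$ indices and a set $X'$ of at least $n/r^k$ variables of $X$ on which no $g_i$ with $i\notin I$ depends. Put $g=\bigwedge_{i\notin I}g_i$ and $h=\bigwedge_{i\in I}g_i$. Then $g$ does not depend on $X'$, and $h$ depends on at most $k\theta\le m/2$ variables of $U$. ∎

### 6.2 A Linear Map That Separated Products Rarely Determine

**Lemma 9.** *There is an $m\times n$ matrix $H$ over $\mathbb F_2$ with $O(n)$ ones in which every set of at least $\delta n$ columns has rank at least $3m/4$.*

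*Proof.* Let $d=16/\delta$, and set each entry to $1$ independently with probability $d/m\le1/2$. In a subspace of dimension below $3m/4$, some $m/4$ or more coordinates are determined by the others. So a random column lies in it with probability at most $(1-d/m)^{m/4}\le e^{-d/4}$.

Expose a fixed set of $t=\lceil\delta n\rceil$ columns one by one. If their rank is below $3m/4$, then at least $t-m\ge t/2$ of them lie in the span of their predecessors while that span has dimension below $3m/4$. This has probability at most $2^te^{-dt/8}\le2^ne^{-2n}$.

A union bound over at most $2^n$ sets gives failure probability at most $(4/e^2)^n=o(1)$. By Markov's inequality, $H$ has at most $3dn$ ones with probability at least $2/3$. ∎

Say that a function $R$ on $X\cup U$ *determines* $x$ if $Hx$ is the only $u$ with $R(x,u)=1$.

**Lemma 10.** *A separated product determines at most $2^{n-m/4}$ assignments $x$.*

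*Proof.* Let $R=g\land h$, with sets $X'$ and $U'$. Let $W$ be the space of vectors $v\in\mathbb F_2^n$ supported in $X'$ for which $Hv$ is supported in $U'$. Let $W_0\subseteq W$ consist of those with $Hv=0$. Then $\dim W\ge|X'|-m/2$, and $\dim W_0\le|X'|-3m/4$ by Lemma 9.

Suppose that $R$ determines $x$ and $x'$ and that $x+x'\in W$. Then
$$g(x,Hx')=g(x',Hx')=1\qquad\text{and}\qquad h(x,Hx')=h(x,Hx)=1 .$$
So $R(x,Hx')=1$, which forces $Hx'=Hx$ and thus $x+x'\in W_0$. Within each coset of $W$, the determined assignments therefore lie in a single coset of $W_0$. They form at most a $2^{-m/4}$ fraction of it. ∎

**Theorem 3.** *For every $k$, there is a sequence $(\Psi_n)$ of false PCNF formulas with $|\Psi_n|=O(n)$ and the following property. In every refutation of $\Psi_n$ in which the negation of each line is given by a DNNF or a nondeterministic read-$k$ program, these representations have total size $2^{\Omega(n)}$.*

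*Proof.* Let $\Psi_n=\Phi_C$ for a circuit $C$ of size $O(n)$ computing $x\mapsto Hx$. Consider a refutation of total size $S$. By Lemma 1, every $x$ is determined by some $\neg M_i$. After setting the variables $Y$ to $0$, Lemma 8 writes $\neg M_i$ as a disjunction of separated products. One of them accepts $(x,Hx)$ and hence determines $x$.

There are $(Sn)^{O(1)}$ products in total, and Lemma 10 shows that at least $2^{m/4}$ are needed. Since $m=\Omega(n)$, we get $S=2^{\Omega(n)}$. ∎

## 7 Conclusion

We have shown that decision lists of OBDDs remain exponentially limited when every term chooses its own order. Consequently, reordering does not give short symbolic refutations to all formulas with a single universal variable.

The natural remaining goal is a bound of $2^{\Omega(n)}$ for formulas of size $O(n)$ with one universal variable. Our proof loses in two places. Lemma 4 needs blocks of size about $\lambda^2$ to pay for the states at their boundaries, and about $\lambda$ blocks for the union bound. This gives the exponent $1/3$. In addition, our Ramsey function has circuits of roughly quadratic size.

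The question of [17] also remains open in its most general form, where the terms are arbitrary rectangles with varying balanced partitions. Such a term provides only two blocks, and a random partition splits both evenly with inverse polynomial probability. Our argument needs the many cuts that OBDDs and SDDs provide.

## References

1. C. Berkholz, M. Micun. Proof systems based on structured circuits. arXiv:2605.12378, 2026.
2. O. Beyersdorff, J. Blinkhorn. Lower bound techniques for QBF expansion. *Theory Comput. Syst.* 64(3), 2020.
3. O. Beyersdorff, J. Blinkhorn, L. Hinde. Size, cost, and capacity: A semantic technique for hard random QBFs. *Log. Methods Comput. Sci.* 15(1), 2019.
4. O. Beyersdorff, I. Bonacina, L. Chew, J. Pich. Frege systems for quantified Boolean logic. *J. ACM* 67(2), 2020.
5. O. Beyersdorff, L. Chew, M. Janota. New resolution-based QBF calculi and their proof complexity. *ACM Trans. Comput. Theory* 11(4), 2019.
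6. A. Borodin, A. Razborov, R. Smolensky. On lower bounds for read-$k$-times branching programs. *Comput. Complexity* 3, 1993.
7. S. Bova, F. Capelli, S. Mengel, F. Slivovsky. Knowledge compilation meets communication complexity. IJCAI 2016.
8. S. Buss, D. Itsykson, A. Knop, D. Sokolov. Reordering rule makes OBDD proof systems stronger. CCC 2018.
9. F. Capelli, S. Mengel. Tractable QBF by knowledge compilation. STACS 2019.
10. P. Chatterjee, D. Kush, S. Saraf, A. Shpilka. Lower bounds for set-multilinear branching programs. CCC 2024.
11. A. Darwiche. SDD: A new canonical representation of propositional knowledge bases. IJCAI 2011.
12. J. von zur Gathen, J. Gerhard. *Modern Computer Algebra*. Cambridge University Press, 3rd edition, 2013.
13. V. Guruswami. Linear-algebraic list decoding of folded Reed-Solomon codes. CCC 2011.
14. R. Impagliazzo, R. Williams. Communication complexity with synchronized clocks. CCC 2010.
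15. M. Janota, J. Marques-Silva. Expansion-based QBF solving versus Q-resolution. *Theor. Comput. Sci.* 577, 2015.
16. S. Mengel. Changing partitions in rectangle decision lists. SAT 2022.
17. S. Mengel, F. Slivovsky. Proof complexity of symbolic QBF reasoning. SAT 2021. arXiv:2104.02563.
18. G. Pan, M. Y. Vardi. Symbolic decision procedures for QBF. CP 2004.
19. P. Pudlák, V. Rödl. Pseudorandom sets and explicit constructions of Ramsey graphs. *Quaderni di Matematica* 13, 2004.
20. C. Ramya, B. V. Raghavendra Rao. Lower bounds for special cases of syntactic multilinear ABPs. arXiv:1804.08810, 2018.
21. R. Raz. Multi-linear formulas for permanent and determinant are of super-polynomial size. *J. ACM* 56(2), 2009.
22. V. Shoup. New algorithms for finding irreducible polynomials over finite fields. *Math. Comp.* 54, 1990.
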